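\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\conn}{\overset{\mathcal{V}}{\longleftrightarrow}}

\addtocounter{section}{-1}

\title{\large\textbf{A SHORT PROOF OF THE LOWER BOUND FOR\\
DISCONNECTION BY RANDOM INTERLACEMENTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

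\begin{abstract}
Li and Sznitman proved an asymptotic lower bound on the probability that random
interlacements on $\Z^d$, $d\ge3$, separate a macroscopic body from infinity.
We give a short proof of their theorem. We tilt the interlacements by their
occupation time, weighted by the equilibrium measure of a neighborhood of the
body. Along one trajectory this quantity is a standard exponential variable.
This single fact yields both the cost of the tilt and an exact stochastic
domination, in small boxes, of interlacements at a higher level.
\end{abstract}

\section{Introduction}

Random interlacements, introduced in \cite{Sz10}, form a Poisson cloud of doubly
infinite random walk trajectories in $\Z^d$, $d\ge 3$, with intensity
proportional to a level $u>0$. The set of sites that they leave vacant
percolates when $u$ is small, and it is then unlikely that a large body is cut
off from infinity. Li and Sznitman \cite{LS14} showed that the exponential cost
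of this event is at most an explicit multiple of the capacity of the body. The
purpose of this note is to give an elementary proof of their result.

\medskip
Let us recall the statement; definitions are collected in Section 1. We write
$\PP_u$ for the law of the interlacements at level $u$, $\cI$ for the set that
they cover, and $\cV=\Z^d\setminus\cI$ for the vacant set. The critical level
$u_{**}\in(0,\infty)$ is the one above which vacant connections have a stretched
exponential decay, see (\ref{decay}). Given a compact set $K\subset\R^d$ and
$N\ge1$, let
\begin{equation}
K_N=\{x\in\Z^d;\ d_\infty(x,NK)\le 1\},\qquad
A_N=\{K_N\text{ is not connected to infinity in }\cV\},
\end{equation}
where $d_\infty$ is the sup-norm distance.

\begin{thm}[Theorem 0.1 of \cite{LS14}]\label{main}
For every compact $K\subset\R^d$ and every $u\in(0,u_{**}]$,
\begin{equation}\label{bound}
\liminf_{N\to\infty}\frac1{N^{d-2}}\log\PP_u[A_N]\ \ge\
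-\frac1d\,(\sqrt{u_{**}}-\sqrt u)^2\,\capa_{\R^d}(K),
\end{equation}
where $\capa_{\R^d}$ denotes the Brownian capacity.
\end{thm}

Upper bounds for disconnection from the boundary of an enclosing box were
obtained in \cite{Sz17,NS20}. Combined with the equality of critical levels
proved in \cite{DGRST}, they show that the constant in (\ref{bound}) is sharp
for that problem when $K$ is regular. We use none of these results. The
analogous lower bound for simple random walk is due to Li \cite{Li17}, who
recently gave a short derivation \cite{Li26} that takes the interlacement bound
as its input.

\medskip
The proof in \cite{LS14} changes the measure to ``tilted interlacements'', built
from a Markov chain with a smooth, slowly varying profile. Most of the work goes
into showing that these locally dominate interlacements at a level above
$u_{**}$. This involves five nested mesoscopic sets, successive comparisons of
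capacities, entrance laws and equilibrium measures, the Harnack inequality, and
a coupling from \cite{Be13}. Tilted interlacements have since been used in
\cite{Sz19,GRS25,LS26}, among other works. In particular, \cite{GRS25} works with
harmonic profiles that are not blow-ups of a continuous function, and again
builds couplings from comparisons of tilted and untilted harmonic quantities.

\medskip
We keep the outline of \cite{LS14}: a change of measure, a local domination, and
a union bound. What changes is the tilt and, above all, the proof of the
domination. Let $D$ be a macroscopic neighborhood of $K_N$, with equilibrium
measure $e_D$. Given $v>u_{**}$, we set $\lambda=\sqrt{v/u}$ and give each
trajectory $X$ the weight
\begin{equation}\label{weight}
e^{\theta\Phi},\qquad\text{where}\quad \Phi=\int e_D(X_s)\,ds
\quad\text{and}\quad\theta=1-\frac1\lambda .
\end{equation}
For a walk started anywhere in $D$, the variable $\Phi$ is exponential with mean
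one, so the weight has mean $\lambda$. The cost of the tilt is then a
one-dimensional integral. Next, consider a trajectory that visits a small box
$B$ deep inside $D$. It has two infinite tails, one before its first visit to
$B$ and one after its last. Each is a walk started in $D$ and conditioned to
avoid $B$, and we show that the conditioning hardly lowers the mean weight. Each
tail therefore contributes a factor of almost $\lambda$, whatever the trajectory
does in between. Hence the intensity of every possible passage through $B$ is at
least that of interlacements at a level close to $u\lambda^2=v$. This is the
required domination. It needs no tilted Markov chain, and the only random walk
estimate involved is an upper bound on the Green function.

\medskip
The exponential law of $\Phi$ is due to Sznitman \cite[Lemma 1.1]{Sz17} (we
follow the numbering of the arXiv version), who used it on the way to upper
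bounds. The decomposition of a trajectory at its first and last visits to a set
goes back to \cite{Sz10}. The contribution of this note is to combine the two
into the domination of Proposition \ref{dom}, which we have not found in the
literature.

\medskip
Section 1 lists the standard facts that we take for granted. Section 2 defines
the tilt and computes its cost, Section 3 proves the domination, and Section 4
deduces Theorem \ref{main}. The letters $c,c',c''$ denote positive constants
that may vary from line to line and depend only on $d$ and on the parameters
displayed with them.

\section{Some standard facts}

We write $B(x,L)=\{y\in\Z^d;\ |y-x|_\infty\le L\}$. For $M\subset\Z^d$, the set
$\partial M$ consists of the sites outside $M$ with a neighbor in $M$, and
$\partial_iM$ of the sites of $M$ with a neighbor outside $M$. The notation
$x\conn M$ means that some nearest-neighbor path in $\cV$ joins $x$ to $M$.

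\medskip
Under $P_x$, let $(Z_n)_{n\ge0}$ be a simple random walk started at $x$, and let
$(\zeta_n)_{n\ge0}$ be independent exponential variables of mean one,
independent of the walk. The continuous-time walk $(X_t)_{t\ge0}$ spends time
$\zeta_n$ at its $n$-th position $Z_n$. We count hitting times in steps:
\[
H_M=\inf\{n\ge0;\ Z_n\in M\},\qquad \tH_M=\inf\{n\ge1;\ Z_n\in M\}.
\]
The Green function is $g(x,y)=E_x[\int_0^\infty 1\{X_s=y\}\,ds]$. For finite $M$,
the equilibrium measure and the capacity are
\[
e_M(x)=P_x[\tH_M=\infty]\,1_M(x),\qquad \capa(M)=\sum_xe_M(x).
\]
Note that $e_M$ vanishes outside $\partial_iM$. We need the Green function bound
and the last exit formula (see Theorem 1.5.4 and Lemma 2.1.1 of \cite{La91}),
\begin{gather}
g(x,y)\le c\,|x-y|_\infty^{2-d}\quad\text{for }x\neq y,\label{green}\\
P_x[H_M<\infty]=\sum_{y\in M}g(x,y)\,e_M(y)\quad\text{for }x\in\Z^d.
\label{lastexit}
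\end{gather}
We also use the Dirichlet principle. On $\Z^d$ (see Proposition 7.9 of
\cite{Ba17}) it states that, for finitely supported $f$ with $f\ge1$ on $M$,
\begin{equation}\label{dirichlet}
\capa(M)\le\frac1{4d}\sum_{x}\ \sum_{y:\,|y-x|=1}\big(f(y)-f(x)\big)^2 .
\end{equation}
On $\R^d$ (see Chapter 2 of \cite{FOT}) it states that, for compact $K$,
\begin{equation}\label{brownian}
\capa_{\R^d}(K)=\inf\Big\{\frac12\int|\nabla\varphi|^2\,dz;\
\varphi\in C_0^\infty(\R^d),\ \varphi>1\text{ on }K\Big\}.
\end{equation}
(The more usual constraint $\varphi\ge1$ gives the same infimum, since one can
multiply $\varphi$ by a constant slightly larger than $1$.)

\medskip
We next recall the definition of continuous-time random interlacements, see
\cite{Sz10,Sz12}. Let $W^*$ be the space of sequences $(Z_n,\zeta_n)_{n\in\Z}$,
taken modulo shifts of the index, where $Z$ is a nearest-neighbor path visiting
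each site finitely often and the $\zeta_n>0$ are holding times. For finite $M$,
let $W^*_M$ be the set of trajectories that visit $M$. The space $W^*$ carries a
$\sigma$-finite measure $\nu$ whose restriction to each $W_M^*$ is as follows,
when trajectories are indexed so that the first visit to $M$ occurs at step $0$:
\begin{equation}\label{nu}
\begin{minipage}{0.86\textwidth}
$Z_0$ is distributed according to $e_M$. Given $Z_0=x$, the paths
$(Z_n)_{n\ge0}$ and $(Z_{-n})_{n\ge0}$ are independent and distributed as the
walk under $P_x$ and under $P_x[\,\cdot\,|\,\tH_M=\infty]$, respectively. Given
$Z$, the $\zeta_n$ are independent exponential variables of mean one.
\end{minipage}
\end{equation}
Under $\PP_u$, the canonical point measure $\omega$ on $W^*$ is a Poisson process
with intensity $u\nu$, and $\cI$ is the union of the ranges of its trajectories.
We write $\langle\omega,F\rangle$ for the sum of $F$ over these trajectories. If
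$F:W^*\to\R$ is measurable and vanishes outside some $W_M^*$, the exponential
formula for Poisson processes reads
\begin{equation}\label{expo}
\EE_u\big[e^{\langle\omega,F\rangle}\big]=\exp\Big\{u\int(e^F-1)\,d\nu\Big\}.
\end{equation}

\medskip
Finally, the law of $\cV$ is translation invariant, and $u_{**}$ is, as in
\cite{LS14}, the smallest number such that for all $u>u_{**}$ (see also
\cite{SS10})
\begin{equation}\label{decay}
\PP_u\big[0\conn\partial B(0,L)\big]\le c(u)\exp\{-c'(u)L^{c''(u)}\}
\quad\text{for all }L\ge1.
\end{equation}

\section{The tilt and its cost}

In this section and the next, we fix a non-empty finite set $D\subset\Z^d$ and
two levels $0<u<v$. We set
\begin{equation}
\lambda=\sqrt{v/u}>1,\qquad\theta=1-\frac1\lambda\in(0,1),\qquad
\Phi=\sum_n e_D(Z_n)\,\zeta_n .
\end{equation}
The sum runs over $n\ge0$ for the walk, in which case
$\Phi=\int_0^\infty e_D(X_s)\,ds$, and over $n\in\Z$ for a trajectory in $W^*$.
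The following lemma is Lemma 1.1 of \cite{Sz17} with a fixed starting point, and
the proof is the same.

\begin{lem}\label{exp}
For every $y\in D$, the variable $\Phi$ is exponential with mean one under $P_y$.
In particular,
\begin{equation}\label{moments}
E_y[e^{\theta\Phi}]=\lambda\qquad\text{and}\qquad
E_y[\Phi\, e^{\theta\Phi}]=\lambda^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $k\ge1$. Ordering the $k$ time variables in $\Phi^k$ and applying the Markov
property, we get Kac's formula
\[
E_y[\Phi^k]=k!\sum_{y_1,\dots,y_k\in D}
g(y,y_1)e_D(y_1)\,g(y_1,y_2)e_D(y_2)\cdots g(y_{k-1},y_k)e_D(y_k).
\]
By (\ref{lastexit}), $\sum_{z'}g(z,z')e_D(z')=1$ for all $z\in D$. Summing over
$y_k,\dots,y_1$ in turn gives $E_y[\Phi^k]=k!$. These are the moments of the
exponential law of mean one, and they determine it. The two expectations in
(\ref{moments}) are then $\int_0^\infty e^{-t/\lambda}dt$ and
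$\int_0^\infty te^{-t/\lambda}dt$.
\end{proof}

A trajectory contributes nothing to $\Phi$ before its first visit to $D$. Thus
$\Phi$ vanishes outside $W_D^*$, and (\ref{nu}) with $M=D$, together with
(\ref{moments}), yields
\begin{equation}\label{integrals}
\int(e^{\theta\Phi}-1)\,d\nu=(\lambda-1)\,\capa(D),\qquad
\int\Phi\,e^{\theta\Phi}\,d\nu=\lambda^2\,\capa(D).
\end{equation}
We put $S=\langle\omega,\Phi\rangle\ge0$ and define
\begin{equation}\label{tilt}
\tP=\exp\big\{\theta S-u(\lambda-1)\,\capa(D)\big\}\ \PP_u .
\end{equation}

\begin{prop}\label{cost}
$\tP$ is a probability measure, under which $\omega$ is a Poisson process with
intensity $u\,e^{\theta\Phi}\nu$. For every event $A$ with $q=\tP[A]>0$,
\begin{equation}\label{costbound}
\PP_u[A]\ \ge\ q\,\exp\Big\{-(\sqrt v-\sqrt u)\Big(\frac{\sqrt v}q-\sqrt u\Big)
\capa(D)\Big\}.
\end{equation}
\end{prop}

\begin{proof}
Let $G\ge0$ be measurable and vanish outside some $W^*_M$. By (\ref{expo}) with
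$F=\theta\Phi-G$ and the first identity in (\ref{integrals}),
\[
\tE\big[e^{-\langle\omega,G\rangle}\big]
=\exp\Big\{u\int(e^{\theta\Phi-G}-1)\,d\nu-u\int(e^{\theta\Phi}-1)\,d\nu\Big\}
=\exp\Big\{u\int(e^{-G}-1)\,e^{\theta\Phi}\,d\nu\Big\}.
\]
Taking $G=0$ shows that $\tP$ has mass one. For general $G$, the right-hand side
is the Laplace functional of the Poisson process with intensity
$u\,e^{\theta\Phi}\nu$, which proves the first claim.

In particular, $\tE[S]=u\lambda^2\capa(D)$ by (\ref{integrals}). Since $S\ge0$
and $\theta\lambda^2=\lambda(\lambda-1)$, we have
$\tE[\theta S\,|\,A]\le u\lambda(\lambda-1)\capa(D)/q$. As in the usual proof of
the entropy inequality, Jensen's inequality now gives
\[
\PP_u[A]=q\,e^{u(\lambda-1)\capa(D)}\ \tE\big[e^{-\theta S}\,\big|\,A\big]
\ \ge\ q\,\exp\Big\{-u(\lambda-1)\Big(\frac\lambda q-1\Big)\capa(D)\Big\}.
\]
This is (\ref{costbound}), because $\sqrt u\,\lambda=\sqrt v$.
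\end{proof}

\begin{remark}
The tilts in \cite{LS14} use the potential $-\Delta f/f$, where $\Delta$ is the
generator of the walk and the profile $f$ equals $1$ outside a finite set. Our
potential $\theta e_D$ has the same form, with the profile
$f(x)=1+(\lambda-1)P_x[H_D<\infty]$, which only tends to $1$ at infinity. We will
not need this observation.
\end{remark}

\section{Local domination}

We now compare $\tP$ with ordinary interlacements on a set that is hard to reach
from the boundary of $D$. Let $B$ be a non-empty subset of
$D\setminus\partial_iD$, so that $e_D=0$ on $B$, and let
\begin{equation}\label{p}
p=\max_{y\in\partial_iD}P_y[H_B<\infty].
\end{equation}

\begin{prop}\label{dom}
If $0<v'\le v\,(1-p^{1/\lambda})^2$, then $\cI\cap B$ under $\tP$ stochastically
dominates $\cI\cap B$ under $\PP_{v'}$.
\end{prop}

The proof rests on the next lemma, which says that a walk escaping from $B$
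collects nearly the full mean weight $\lambda$.

\begin{lem}\label{tail}
For all $x\in B$,
\begin{equation}\label{tailbound}
a(x)\overset{\mathrm{def}}{=}E_x\big[e^{\theta\Phi};\ \tH_B=\infty\big]
\ \ge\ \lambda\,(1-p^{1/\lambda})\,e_B(x).
\end{equation}
\end{lem}

\begin{proof}
Let $y\in\partial_iD$. By Lemma \ref{exp},
$P_y[e^{\theta\Phi}>t]\le t^{-1/\theta}$ for all $t>0$. Therefore, splitting the
integral at $t=p^{-\theta}$,
\[
E_y\big[e^{\theta\Phi};\ H_B<\infty\big]
\le\int_0^\infty\min(p,\,t^{-1/\theta})\,dt
=p^{1-\theta}+\frac\theta{1-\theta}\,p^{1-\theta}=\lambda\,p^{1/\lambda}.
\]
Subtracting this from $E_y[e^{\theta\Phi}]=\lambda$, we obtain
\begin{equation}\label{fromboundary}
E_y\big[e^{\theta\Phi};\ H_B=\infty\big]\ge\lambda\,(1-p^{1/\lambda})
\quad\text{for all }y\in\partial_iD.
\end{equation}
Now start the walk at $x\in B$ and let $\tau=H_{\partial_iD}$. This time is
almost surely finite, since the walk leaves the finite set $D$, and the steps
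before $\tau$ contribute nothing to $\Phi$. By the strong Markov property and
(\ref{fromboundary}),
\[
a(x)=E_x\Big[E_{Z_\tau}\big[e^{\theta\Phi};\ H_B=\infty\big];\ \tau<\tH_B\Big]
\ge\lambda\,(1-p^{1/\lambda})\,P_x[\tau<\tH_B].
\]
Since $P_x[\tau<\tH_B]\ge P_x[\tH_B=\infty]=e_B(x)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dom}]
Let $\gamma=(x_0,\dots,x_n)$, $n\ge0$, be a nearest-neighbor path in $\Z^d$ with
$x_0,x_n\in B$. Denote by $W_\gamma$ the set of trajectories in $W_B^*$ that
follow exactly $\gamma$ from their first to their last visit to $B$. In the
indexing of (\ref{nu}) with $M=B$, this means that $Z_k=x_k$ for $0\le k\le n$
and $Z_k\notin B$ for $k>n$. The sets $W_\gamma$ form a countable partition of
$W_B^*$. By (\ref{nu}) and the Markov property at step $n$,
\begin{equation}\label{untilted}
\nu(W_\gamma)=e_B(x_0)\,(2d)^{-n}\,e_B(x_n).
\end{equation}
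We repeat this computation with the weight $e^{\theta\Phi}$, keeping in $\Phi$
only the terms with $k<0$ and those with $k>n$; the other terms are non-negative.
Since $e_D(x_0)=e_D(x_n)=0$, the backward part gives the factor
$e_B(x_0)\,E_{x_0}[e^{\theta\Phi}\,|\,\tH_B=\infty]=a(x_0)$ (which is $0$ when
$e_B(x_0)=0$), and the part after step $n$ gives the factor $a(x_n)$. Hence
\begin{equation}\label{tilted}
u\int_{W_\gamma}e^{\theta\Phi}\,d\nu\ \ge\ u\,a(x_0)\,(2d)^{-n}\,a(x_n)
\overset{(\ref{tailbound}),(\ref{untilted})}{\ge}
u\lambda^2(1-p^{1/\lambda})^2\,\nu(W_\gamma)\ \ge\ v'\,\nu(W_\gamma).
\end{equation}
Under both $\tP$ and $\PP_{v'}$, the counts $\omega(W_\gamma)$ are independent
Poisson variables. Their means are the left-most and the right-most members of
(\ref{tilted}), respectively. The two families can thus be coupled so that every
count under $\tP$ is at least the corresponding count under $\PP_{v'}$. The set
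$\cI\cap B$ is the union of the traces on $B$ of the paths $\gamma$ with
$\omega(W_\gamma)\ge1$. It increases with the counts, and the proposition
follows.
\end{proof}

\section{Disconnection}

It remains to choose $D$ and to apply Proposition \ref{dom} to a small box around
each site of $K_N$.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $K$ is not empty. Fix $v>v'>u_{**}$, so that $v>u$, and fix
$\varphi\in C_0^\infty(\R^d)$ with $\varphi>1$ on $K$. By compactness, there is a
$\delta>0$ such that $\varphi(z)\ge1$ whenever $d_\infty(z,K)\le2\delta$. For
large $N$, set
\begin{equation}
D=\{x\in\Z^d;\ \varphi(x/N)\ge1\},\qquad L=\lfloor N^{1/(2d)}\rfloor,
\end{equation}
and let $\tP_N$ be the measure (\ref{tilt}) attached to $D$, $u$ and $v$. By
(\ref{dirichlet}) with $f=\varphi(\cdot/N)$ and the convergence of Riemann sums,
\begin{equation}\label{capD}
\limsup_{N\to\infty}\frac{\capa(D)}{N^{d-2}}
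\le\frac1{2d}\int|\nabla\varphi|^2\,dz .
\end{equation}

For $x\in K_N$, let $B_x=B(x,L+1)$. The sites of $B_x$ lie within sup-distance
$L+2$ of $NK$, and those of $\partial_iD$ lie at sup-distance at least
$2\delta N-1$ from $NK$. So for large $N$, every $B_x$ is contained in $D$ and
lies at sup-distance at least $\delta N$ from $\partial_iD$. By (\ref{green}),
(\ref{lastexit}) and $d\ge3$, the number $p$ attached to $B=B_x$ in (\ref{p})
satisfies
\[
p\le c\,|B_x|\,(\delta N)^{2-d}\le c(\delta)\,N^{-1/2}.
\]
Thus, for large $N$, we have $v'\le v(1-p^{1/\lambda})^2$ for all $x\in K_N$, and
Proposition \ref{dom} applies to each $B_x$.

Consider the event
\begin{equation}\label{Aprime}
A_N'=\Big(\bigcup_{x\in K_N}\big\{x\conn\partial B(x,L)\big\}\Big)^c
\ \subseteq\ A_N .
\end{equation}
The event $\{x\conn\partial B(x,L)\}$ depends only on $\cI\cap B_x$ and is
decreasing in this set. By Proposition \ref{dom} and translation invariance,
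$q_N=\tP_N[A_N']$ satisfies, for large $N$,
\begin{equation}
1-q_N\le|K_N|\ \PP_{v'}\big[0\conn\partial B(0,L)\big].
\end{equation}
Since $|K_N|\le c(K)N^d$ and $v'>u_{**}$, it follows from (\ref{decay}) that
$q_N\to1$. Applying (\ref{costbound}) to $A_N'$ and using (\ref{capD}), we find
\begin{equation}\label{final}
\liminf_{N\to\infty}\frac1{N^{d-2}}\log\PP_u[A_N']\ \ge\
-(\sqrt v-\sqrt u)^2\,\frac1{2d}\int|\nabla\varphi|^2\,dz .
\end{equation}
We let $v$ decrease to $u_{**}$ and optimize over $\varphi$ with the help of
(\ref{brownian}). As $A_N'\subseteq A_N$, this proves (\ref{bound}).
\end{proof}

\begin{remark}
1) The proof gives (\ref{bound}) for the smaller event $A_N'$. If
$K\subset(-R,R)^d$ and $N$ is large, then on $A_N'$ no vacant path joins $K_N$ to
$\partial_iB(0,RN)$. So we also obtain the lower bound for disconnection from the
boundary of an enclosing box. This is the form of Theorem \ref{main} from which
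\cite{Li26} deduces the bound for simple random walk.

\medskip\noindent
2) The domination in Proposition \ref{dom} cannot extend to the whole of $D$.
Under $\tP$, the number of trajectories that visit $D$ has mean
$u\lambda\,\capa(D)=\sqrt{uv}\,\capa(D)$. Hence $\cI\cap D$ is more likely to be
empty under $\tP$ than under $\PP_{v'}$, for any $v'>\sqrt{uv}$. Seen from its
first visit to $D$, a trajectory has only one tail that carries weight, whereas
seen from a small box inside $D$ it has two. This is why the local level is
$u\lambda^2$, and it accounts for the square roots in (\ref{bound}).
\end{remark}

\end{document}
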